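\documentclass{amsart}

\usepackage{amssymb}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{thm}[subsection]{Theorem}
\newtheorem{lem}[subsection]{Lemma}
\newtheorem{prop}[subsection]{Proposition}
\newtheorem{cor}[subsection]{Corollary}
\theoremstyle{remark}
\newtheorem{rem}[subsection]{Remark}
\theoremstyle{definition}
\newtheorem{dfn}[subsection]{Definition}
\newtheorem{cvn}[subsection]{Convention}

\newcommand{\bc}{\mathbb{C}}
\newcommand{\bq}{\mathbb{Q}}
\newcommand{\bz}{\mathbb{Z}}
\newcommand{\bp}{\mathbb{P}}
\newcommand{\ba}{\mathbb{A}}
\newcommand{\cv}{\mathcal{V}}
\newcommand{\cd}{\mathcal{D}}
\newcommand{\ce}{\mathcal{E}}
\newcommand{\cf}{\mathcal{F}}
\newcommand{\cl}{\mathcal{L}}
\newcommand{\crr}{\mathcal{R}}
\newcommand{\sx}{\mathsf{x}}
\newcommand{\sy}{\mathsf{y}}
\DeclareMathOperator{\ord}{ord}
\DeclareMathOperator{\diag}{diag}
\DeclareMathOperator{\dv}{div}
\DeclareMathOperator{\Tr}{Tr}

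\numberwithin{equation}{section}

\title[Characters that do not come from pencils]%
{On the order of the characters that do not come from pencils with multiple fibers}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\section*{Introduction}

Let $C\subset\bp^2$ be an irreducible curve of degree $d$, let $L$ be a line, and let $f=0$ be
the equation of $C$ in $\bc^2=\bp^2\setminus L$. The non-trivial points of the characteristic
variety $\cv_1(G)\subset\bc^*$ of $G:=\pi_1(\bc^2\setminus C)$ are the roots of the Alexander
polynomial. Their classical source is a pencil with multiple fibers, such as the one given by a
decomposition $f=P^p+Q^q$. Zariski~\cite{zr} proved that their order is never a prime power, and
these decompositions realize all the other orders.

By work of Arapura~\cite{ara} and of Artal, Cogolludo and Matei~\cite{acm}, only isolated torsion
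points can fail to come from a pencil. Conditions which guarantee a pencil are given
in~\cite{cl,acl14,acl17}. The failure was discovered by Artal and Cogolludo~\cite{ac}. Their main
theorem concerns Degtyarev's quintic, which has three singular points of type~$\ba_4$, and the
tangent line at one of them. It says that $\cv_1(G)$ consists of~$1$ and the primitive $10$-th
roots of unity, that $\cv_2(G)=\emptyset$, and that $G$ has no geometric surjection onto an infinite
orbifold group. In~\cite{acl17} the phenomenon was related to the Jacobian of a curve of
genus~$2$. Two questions remain: which orders can replace~$10$, and what takes the place of the
missing pencil?

We answer both questions for all large orders~$N$, assuming that the total Milnor number
satisfies $\mu(C)\le(1-N^{\varepsilon-1})d^2$ for a fixed $\varepsilon>0$. Recall that $\mu(C)<d^2$
for every curve. The assumption covers all curves whose singular points have bounded
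multiplicity, and even multiplicity at most~$N^{1-2\varepsilon}$; the line~$L$ is arbitrary.
Theorem~\ref{thm-main} states that if a point of $\cv_1(G)$ of large order~$N$ does not come from a
pencil, then $N=2n$ with $n$ odd and the point is not in~$\cv_2(G)$. Moreover, it comes by a trace
from a decomposition $f=P^2-Q^n$ over a \emph{quadratic or cubic extension} of $\bc(x,y)$.
Conversely, $N=2n$ occurs for every odd $n\geq5$. In particular, for $N$ large, $\cv_1(G)$ can
consist of~$1$ and primitive $N$-th roots of unity not coming from a pencil, as in~\cite{ac},
exactly when $N$ is twice a prime (Corollary~\ref{cor-main}). We have not been able to remove the
assumption on~$\mu(C)$, and we do not determine the finitely many remaining orders.

The proof starts from the idea of de Franchis and Comessatti of wedging $1$-forms on a cyclic
multiple plane, see~\cite{cc}, and from the description of these forms by closed Jacobian
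syzygies, see Dimca and Sticlaru~\cite{ds}. In the absence of a pencil there are many such
syzygies of degree close to~$d/2$. We show that they solve a linear differential system whose
coefficients have degree much smaller than~$d$, and that this system splits into two or three
equations of rank one.

We recall the necessary facts on cyclic coverings in~\S\ref{sec-cov} and give the examples
in~\S\ref{sec-ex}. The differential system is constructed in~\S\ref{sec-rel}; its two possible
shapes are studied in~\S\ref{sec-two} and~\S\ref{sec-three}. The main theorem is stated and proved
in~\S\ref{sec-main}, and~\S\ref{sec-fur} describes what is left open.

\section{Cyclic coverings and characteristic varieties}\label{sec-cov}

We keep the notation of the Introduction, with $L\neq C$, and we put $U:=\bc^2\setminus C$,
$K:=\bc(x,y)$ and $\Omega:=dx\wedge dy$. A character $\xi$ of $G$ is identified with its value on a
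meridian of~$C$, and $\cv_k(G):=\{\xi\in\bc^*\mid\dim H^1(U;\bc_\xi)\geq k\}$. We refer
to~\cite{ac} for orbifold groups, orbifold morphisms and geometric surjections.

\begin{dfn}
A character $1\neq\xi\in\cv_1(G)$ is \emph{of pencil type} if there is an orbifold morphism
$\rho:U\to X_\varphi$ to a curve, with connected generic fiber, such that
$\xi\in\rho^*\cv_1(\pi_1^{\rm orb}(X_\varphi))$.
\end{dfn}

Such an orbifold group is infinite and non-abelian. Hence, if $G$ has no geometric surjection onto
an infinite orbifold group, no character is of pencil type.

\begin{prop}[Zariski]\label{prop-zar}
No character $1\neq\xi\in\cv_1(G)$ has prime power order.
\end{prop}

\begin{proof}
Since $G/G'=\bz$, multiplication by $t-1$ is onto on the finitely generated
$\bz[t^{\pm1}]$-module $G'/G''$. So this module is killed by an integer polynomial with value~$1$
at $t=1$. Such a polynomial has no root of prime power order.
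\end{proof}

Let $U_N\to U$ be the covering $u^N=f$, and let $Y$ be a smooth $\bz/N$-equivariant projective
compactification of $U_N$ with normal crossing boundary. A function or form has \emph{weight}~$a$
if it is $u^a$ times an invariant one. We put $\kappa_a:=a/N$ and $f^{\kappa_a}:=u^a$. A
\emph{unit} is an integer $0<a<N$ prime to~$N$. The word weight will always have this meaning,
and the weight filtration of Hodge theory will be denoted by~$W$.

The part of weight $a$ of $H^1(U_N;\bc)$ is $H^1(U;\bc_\xi)$ for a character $\xi$ of order
$N/\gcd(a,N)$, and its dimension depends only on this order. By~\cite{hodge2}, the logarithmic
$1$-forms on~$Y$ are closed and form the subspace $F^1\subset H^1(U_N;\bc)$. One has
$H^1=F^1+\overline{F^1}$, the space $F^1$ maps onto $\mathrm{Gr}^W_2$, and $F^1\cap W_1$ consists
of the holomorphic forms.

\begin{lem}\label{lem-deg}
A logarithmic $1$-form of weight $0<a<N$ can be written as $\omega=f^{\kappa_a-1}\iota_v\Omega$,
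where $v$ is a polynomial vector field and, for some polynomial~$m$,
\[
\deg v\le(1-\kappa_a)d-1,\qquad v(f)=mf,\qquad \dv v=(1-\kappa_a)m.
\]
If $\tilde v$ comes from a form of weight $b$, then $\Omega(v,\tilde v)=Rf$, where $R$ is a
polynomial of degree at most $(1-\kappa_a-\kappa_b)d-2$. In particular, the two forms are
proportional if $a+b\geq N$.
\end{lem}

\begin{proof}
The function $u$ is a local coordinate over a generic point of~$C$, so $u^{-a}\omega$ is
logarithmic along~$C$. This means that $v$ is polynomial and tangent to~$C$. As $\omega$ is
logarithmic over~$L$, its coefficients in $dx,dy$ are $O(1/|x|)$ in a generic direction, which
bounds $\deg v$. The formula for $\dv v$ says that $d\omega=0$. Finally, $v$ and $\tilde v$ are
parallel along~$C$.
\end{proof}

Two proportional non-zero closed forms of different weights have a non-constant rational first
integral, namely their quotient.

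\begin{lem}\label{lem-pencil}
If a non-zero logarithmic form $\omega$, whose weight is a unit, has a non-constant rational first
integral, then all the primitive $N$-th roots of unity are of pencil type.
\end{lem}

\begin{proof}
The first integrals form the function field of a curve~$\Gamma$. This field is algebraically closed
in~$\bc(Y)$ and stable under~$\bz/N$. Being closed, $\omega$ is the pull-back of a rational form
$\beta$ on~$\Gamma$. Let $\Gamma^0\neq\bp^1$ be the complement of the poles of~$\beta$. After
resolving indeterminacies, $U_N$ is mapped into~$\Gamma^0$. As $\Gamma^0$ contains no complete
rational curve, $U_N\to\Gamma^0$ is a morphism. The group $\bz/N$ acts faithfully on $\bc\beta$.
Passing to quotients we get an orbifold morphism from $U$ to $\Gamma^0/(\bz/N)$ with connected
generic fiber. Since $[\beta]\neq0$, every faithful character of $\bz/N$ occurs in
$H^1(\Gamma^0;\bc)$, that is, lies in the characteristic variety of this orbifold.
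\end{proof}

\begin{prop}\label{prop-type}
Suppose that $\xi\in\cv_1(G)$ has order $N\geq3$ and is not of pencil type. Let $\Phi$ be the set
of units which are weights of non-zero logarithmic forms.
\begin{enumerate}
\item Non-zero logarithmic forms of different weights in $\Phi$ are not proportional.
\item The set $\Phi$ contains all the units $a<N/2$, with at most one exception. For $a\in\Phi$,
every class of weight $a$ in $H^1(U_N;\bc)$ is a holomorphic form on~$Y$.
\item One can choose holomorphic forms $\omega_a\neq0$ of weight $a\in\Phi$ with the following
property. Call a curve in $Y$ \emph{null} if some $\omega_a$ vanishes along it. Then no
non-constant rational function has all its zeros and poles on null curves.
\end{enumerate}
\end{prop}

\begin{proof}
Part (1) follows from Lemma~\ref{lem-pencil}. By Lemma~\ref{lem-deg}, $a+b<N$ for distinct
$a,b\in\Phi$. On the other hand, for each unit $a$ one of $a,N-a$ is in~$\Phi$. So exactly one is,
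and at most one element of $\Phi$ exceeds~$N/2$. If $a\in\Phi$, then $F^1$ vanishes in weight~$-a$.
Hence $H^1=F^1$ and $\mathrm{Gr}^W_2=0$ in weight~$a$, which proves~(2).

Take a non-zero class of weight $1$ in $H^1(Y;\bq(e^{2\pi i/N}))$ and let the $\omega_a$ be its
Galois conjugates of weight $a\in\Phi$. If one of them pulls back to zero on the normalization of a
curve, all of them do. Thus null curves are orthogonal to the class of
$i(\omega_a\wedge\bar\omega_a+\omega_b\wedge\bar\omega_b)$, which has positive square for
$a\neq b$. Such a pair exists: otherwise $\xi$ has only one other conjugate, the periods of
$\omega_a$ form a lattice, and Lemma~\ref{lem-pencil} applies. The divisor of zeros $Z$ of a
non-constant function is effective, non-zero and satisfies $Z^2\geq0$. By the Hodge index theorem it
is not supported on null curves.
\end{proof}

\section{Examples}\label{sec-ex}

Let $n$ be odd and $N=2n$. Let $\Gamma_n$ be the smooth projective curve $\sy^2=\sx^n+1$, on which
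$\bz/N$ acts so that $\sx$ and $\sy$ have weights $-2$ and $-n$. Its holomorphic forms have the
basis
\begin{equation}\label{eq-forms}
\sx^j\,\frac{d\sx}{\sx\sy},\qquad 1\le j\le\frac{n-1}{2},\qquad\text{of weights } n-2j.
\end{equation}
Suppose that $f=P^2-Q^n$, where $P,Q$ lie in a finite extension $K_1$ of $K$, unramified over~$C$,
and $Q^n/f$ is not constant. Then $\sx=Q/u^2$, $\sy=P/u^n$ embeds $\bc(\Gamma_n)$ in $K_1(u)$. The
traces of the forms~\eqref{eq-forms} from $K_1(u)$ to $K(u)$ are holomorphic forms on~$Y$.

Consider the polynomial
\[
F_n:=(x_1^n+x_2^n+x_3^n)^2-4(x_1^nx_2^n+x_1^nx_3^n+x_2^nx_3^n).
\]
For $\{i,j,k\}=\{1,2,3\}$ one has $F_n=P_i^2-Q_i^n$, with $P_i=x_j^n+x_k^n-x_i^n$ and
$Q_i=4^{1/n}x_jx_k$. The curve $F_n=0$ is a Kummer covering of a conic, and it is well known,
see~\cite{hir,cog}. Its singularities are $3n$ points of type $\ba_{n-1}$ on $x_1x_2x_3=0$. We get
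rid of its three pencils by permuting them. Write $F_n=\bar F_n(e_1,e_2,e_3)$ in terms of the
elementary symmetric functions. Let $C_n$ be the curve $\bar F_n(h_1,h_2,h_3)=0$, where $h_i$ is a
generic form of degree $i$ on~$\bp^2$.

\begin{prop}\label{prop-ex}
Let $n\geq5$ be odd and let $L$ be generic. The curve $C_n$ is irreducible of degree $d=2n$, and its
singularities are $3(n-1)$ points of type $\ba_{n-1}$, so that $\mu(C_n)<\frac34d^2$. The primitive
$2n$-th roots of unity lie in $\cv_1(G)\setminus\cv_2(G)$ and are not of pencil type. If $n$ is
prime, the only other point of $\cv_1(G)$ is~$1$, and $\cv_2(G)=\emptyset$.
\end{prop}

\begin{proof}
A singular point $\neq0$ of the surface $\bar F_n=0$ in $\bc^3$ comes from a point with $x_1=0$ and
$x_2^n=x_3^n$. If $x_2=x_3$, the image is smooth, because $(x_2-x_3)^2$ is a local coordinate on the
quotient. At the other points the quotient map is \'etale. So the singular locus is $e_3=H(e_1,e_2)=0$,
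where $H=(x_2^n-x_3^n)/(x_2-x_3)$, and its transversal type is~$\ba_{n-1}$. By transversality the
singular set $\Sigma$ of $C_n$ is a reduced complete intersection of type $(3,n-1)$, formed by points
of type~$\ba_{n-1}$. They are unibranch, so $C_n$ is irreducible.

For a transversal line and $\kappa\in\frac1d\bz\cap(0,1)$, the dimension of $H^1(U;\bc_\xi)$ at
$\xi=e^{2\pi i\kappa}$ is $l_\kappa+l_{1-\kappa}$, where
$l_\kappa=h^1(\mathcal J(\kappa C)(\kappa d-3))$ and $\mathcal J$ is the multiplier
ideal~\cite{lv}. For $\kappa=\frac12+\frac1n$ this equals $h^1(\mathcal I_\Sigma(n-1))=1$. The last
assertion then follows, since the Alexander polynomial divides the product of the local
ones~\cite{lib}.

Now let $x_1,x_2,x_3$ be the algebraic functions on $\bc^2$ with symmetric functions
$h_1,h_2,h_3$. Put $\sx_i=Q_i/u^2$, $\sy_i=P_i/u^n$ and
\[
\vartheta_i:=\frac{d\sx_i}{\sx_i\sy_i}=\frac1n\,d\log\frac{\sy_i-1}{\sy_i+1}.
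\]
The identity $P_1P_2+P_1P_3+P_2P_3=-F_n$ gives $\prod(\sy_i-1)=\prod(\sy_i+1)$, hence
$\sum\vartheta_i=0$. Also $\vartheta_1\wedge\vartheta_2\neq0$, because $F_n/(x_2x_3)^n$ is not a
function of $x_1/x_2$. Therefore
\[
\Big(\sum\sx_i\vartheta_i\Big)\wedge\Big(\sum\sx_i^2\vartheta_i\Big)
=\pm\prod_{i<j}(\sx_i-\sx_j)\,\vartheta_1\wedge\vartheta_2\neq0.
\]
These are holomorphic forms on $Y$, whose weights $n-2$ and $n-4$ are units. If a primitive $2n$-th
root of unity were of pencil type, all the one-dimensional eigenspaces of unit weight would be
pulled back from a single curve, and the two forms would be proportional.
\end{proof}

\begin{rem}
The example of~\cite{ac} has the same origin. With $\delta=s^2-3s+1$ one has
\[
\bar F_5(1,s,t)=20t^3+5(s^2-14s+5)t^2+10(1-3s)\delta t+(1-4s)\delta^2 .
\]
The automorphism $x=5s-2$, $y=25\delta+100t$ of $\bc^2$ turns the equation~\cite[(3.1)]{ac} of the
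affine Degtyarev curve into $50000\,\bar F_5(1,s,t)$.
\end{rem}

\section{Relations of small degree}\label{sec-rel}

\begin{cvn}\label{cvn}
From here to the end of~\S\ref{sec-three} we fix $0<\varepsilon<1$. We assume that $\cv_1(G)$ has a
point of order $N$ which is not of pencil type, and that
\begin{equation}\label{eq-mu}
\mu(C)\le(1-N^{\varepsilon-1})\,d^2,
\end{equation}
where $\mu(C)$ is the sum of the Milnor numbers of the projective curve. The constants implied by
$O(\ )$ are absolute, and $N$ is large in terms of~$\varepsilon$ only.
\end{cvn}

Put $\Delta:=N^{\varepsilon/4}$ and $e:=\Delta^3d/N$. Then $e/d\to0$, and \eqref{eq-mu} reads
$d^2-\mu(C)\geq\Delta ed$. Let
\[
I:=\{a\in\Phi\mid 0<N/2-a<\Delta^3\},
\]
and let $I_0$ consist of the $a\in I$ at distance at most $\Delta$ from $N/2-\Delta^3/2$. An
interval of length $\Delta$ contains at least $\Delta\varphi(M)/M-2^{r}$ integers prime to $M$, if
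$M$ has $r$ prime factors. For $M\le N^2$ this tends to infinity with~$N$. In particular $I_0$ is
as large as we wish, and $e\geq1$ by Lemma~\ref{lem-deg}.

\begin{dfn}
An element of $K$ is \emph{small} if it is a quotient of polynomials of degree~$O(e)$. An algebraic
function is small if it is a root of a monic polynomial of degree $O(1)$ with small coefficients. A
tensor or a differential operator is small if its coefficients in the coordinates $x,y$ are small.
\end{dfn}

A bounded number of field operations and derivations preserves smallness. Since $C$ is irreducible
and $e/d\to0$, a non-zero small function has neither a zero nor a pole along~$C$. Its restriction
to the normalization of $C$ has degree $O(ed)$, by B\'ezout's theorem. The same holds for small
algebraic functions on a curve $C'$ lying over~$C$ in an extension of degree~$O(1)$. The next lemma
is the only place where \eqref{eq-mu} is used.

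\begin{lem}\label{lem-slope}
Suppose that the singular points of $C$ lie on a curve of degree $O(e)$. If $\eta_1,\eta_2$ are
independent small $1$-forms, possibly algebraic, then the quotient of their restrictions to $C'$ is
a function of degree at least $\Delta ed/2$.
\end{lem}

\begin{proof}
The multiplicities $m_P$ of the singular points have sum $O(ed)$. Hence the class
$d(d-1)-\sum(\mu_P+m_P-1)$ of $C$ is at least $\Delta ed-O(ed)$. The degree of $dy/dx$ differs from
the class by at most~$d$, and $dy/dx$ is obtained from $\eta_1/\eta_2$ by a small M\"obius
transformation.
\end{proof}

Fix $a'\neq a''$ in $I_0$. Write $\omega',\omega''$ for $\omega_{a'},\omega_{a''}$, and
$v',v'',m',m'',\kappa',\kappa''$ for the corresponding data in Lemma~\ref{lem-deg}. Then
$\Omega(v',v'')=Rf$, with $R\neq0$ small. Let $\ce$ be the $K$-space of rational $1$-forms. A
\emph{relation} is an element $(\alpha',\alpha'',c',c'')\in\ce^2\oplus K^2$ such that
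\[
\alpha'(v')+\alpha''(v'')+c'm'+c''m''=0 .
\]
It is \emph{horizontal} if $c'=c''=0$.

\begin{lem}\label{lem-hor}
\mbox{}
\begin{enumerate}
\item No non-zero small rational vector field is tangent to $C$.
\item In a non-zero small horizontal relation, $\alpha'$ and $\alpha''$ are independent.
\item Any two small horizontal relations are proportional.
\end{enumerate}
\end{lem}

\begin{proof}
(1) We may assume that the field $X$ is polynomial. Then $\Omega(X,v')$ and $\Omega(X,v'')$ are
multiples of $f$ of degree less than~$d$. So they vanish, and $X=0$.

(2) Otherwise a small form $\alpha\neq0$ kills a non-zero small combination $v$ of $v',v''$. Then
$v=hX$ with $X$ small. The numerator and denominator of $h$ have degree less than~$d$, so $X$ is
tangent to~$C$, against~(1).

(3) Suppose that $(\alpha',\alpha'')$ and $(\beta',\beta'')$ are not proportional. By (2), the
quadratic differential $\alpha'\beta''-\alpha''\beta'$ is not zero. It vanishes on the tangent
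direction of~$C$, since $v'$ and $v''$ both span this direction. Its discriminant is not zero,
by~(1). So, outside a curve of degree~$O(e)$, it defines locally two transversal regular foliations,
and $C$ has only nodes there.

At a node take local coordinates with $f=x_1x_2$. A form as in Lemma~\ref{lem-deg} is
$f^\kappa(A_1dx_1/x_1+A_2dx_2/x_2)$ with $A_i$ holomorphic, and closedness gives $A_1(0)=A_2(0)$.
Hence $R$ vanishes at the node. Thus Lemma~\ref{lem-slope} applies. But $dy/dx$ satisfies on~$C$ a
non-trivial quadratic equation with small coefficients, so its degree is $O(ed)$, a contradiction.
\end{proof}

Let $\omega$ be any holomorphic form of weight $a\in I$. Its vector field is $v=pv'+qv''$, and
$p,q$ are small by Lemma~\ref{lem-deg}. Let $\Psi(\omega)$ be the column vector $(p,q)$, and let
$J:=\diag(\kappa',\kappa'')$. The formula for $\dv v$ says that
\[
\big(d\Psi(\omega),\,(\kappa_a-J)\Psi(\omega)\big)
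\]
is a relation. Let $\crr$ be the $K$-span of these relations, for all $a\in I$ and all~$\omega$.
Let $\crr_0\subset\crr$ be the horizontal part. Both spaces have small bases, so
$\dim\crr_0\le1$. If $\crr_0\neq0$, let $(\alpha',\alpha'')$ be a small generator; otherwise put
$(\alpha',\alpha'')=(dx,dy)$. By linear algebra there is a small matrix $M$ of $1$-forms such that
every $\Psi=\Psi(\omega)$ satisfies
\begin{equation}\label{eq-sys}
d\Psi=M(\kappa_a-J)\Psi+\lambda\binom{\alpha'}{\alpha''},
\end{equation}
where $\lambda\in K$ depends on $\omega$, and $\lambda=0$ if $\crr_0=0$.

\begin{lem}\label{lem-rank}
Let $c(\kappa)\in K[\kappa]^2$ be a non-zero row vector of degree at most $2$. Then
$c(\kappa_a)\Psi(\omega_a)=0$ for at most eleven $a\in I$.
\end{lem}

\begin{proof}
Otherwise $\Psi(\omega_a)=\phi_aA(\kappa_a)$ for ten values of $a$, where $\phi_a\in K^*$ and
$A\in K[\kappa]^2$ has coprime entries and degree $k\le2$. Put $\alpha=A_1\alpha''-A_2\alpha'$.
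Computing the quadratic differential $dp\cdot\alpha''-dq\cdot\alpha'$ from~\eqref{eq-sys}
eliminates~$\lambda$. It gives
$d\log\phi_a\cdot\alpha(\kappa_a)=S(\kappa_a)$, where $S$ has degree at most $k+1$ in~$\kappa$. The
value of $S$ on the kernel of $\alpha$ is a polynomial of degree at most~$7$ with ten roots, so it
is zero. By Gauss's lemma $S=(\vartheta_0+\kappa\vartheta_1)\cdot\alpha$, with $\vartheta_i\in\ce$.

Hence $d\log(u^a\phi_a)$ is an affine function of~$a$, and so is the order of $u^a\phi_a$ along any
curve $Z\subset Y$. Now $\omega_a=u^a\phi_a\,\beta(\kappa_a)$, where $\beta$ is a polynomial of
degree at most $2$ whose coefficients are rational forms. The order of $\beta(\kappa_a)$ along~$Z$
is independent of $a$, with at most two exceptions. If $Z$ is not null, then $\ord_Z\omega_a=0$ for
all~$a$, and the affine function is constant. So for $a\neq b$ the non-constant function
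$u^{a-b}\phi_a/\phi_b$ has its zeros and poles on null curves. This contradicts
Proposition~\ref{prop-type}.
\end{proof}

In particular, the vectors $(\kappa_a-J)\Psi(\omega_a)$ with $a\in I_0$ span $K^2$. Our next goal
is the following structure.

\begin{dfn}\label{dfn-split}
A \emph{splitting} consists of a finite Galois extension $K'/K$, unramified over~$C$, and two or
three distinct foliations $\cf_i$ defined over $K'$ and permuted by the Galois group, with the
following property. For all $a\in I$ with $O(1)$ exceptions, every holomorphic form $\omega$ of
weight $a$ is a sum of closed rational forms $\omega^{(i)}$ of weight~$a$ over $K'(u)$ such that:
\begin{itemize}
\item $\omega^{(i)}$ vanishes on $\cf_i$, and the Galois group permutes the $\omega^{(i)}$ as it
permutes the~$\cf_i$;
\item if $\omega^{(i)}\neq0$, then $u^{-a}\omega^{(i)}$ is logarithmic, with non-zero residue, along
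every curve over~$C$.
\end{itemize}
\end{dfn}

Let $\beta=r\,df/f+\beta_0$, with $r$ and $\beta_0$ regular along a curve $C'$ over $C$. If
$f^\kappa\beta$ is closed, then
\begin{equation}\label{eq-res}
\kappa\beta_0=dr\quad\text{on }C'.
\end{equation}
So, for $\kappa\neq0$, the residue is non-zero unless $\beta$ vanishes along $C'$ as a logarithmic
form.

\section{Systems of rank two}\label{sec-two}

\begin{prop}\label{prop-two}
If $\crr_0=0$, there is a splitting with two foliations.
\end{prop}

\begin{proof}
\emph{Step 1: a fibration.} The curvature of the system~\eqref{eq-sys} is a matrix of degree at
most~$2$ in $\kappa$, and at $\kappa_a$ it kills $\Psi(\omega_a)$. By Lemma~\ref{lem-rank} it is
zero. Its leading term gives $M\wedge M=0$, that is, $M(\partial_x)$ and $M(\partial_y)$ commute.
Hence there is a small vector field $X\neq0$ for which $M(X)$ is scalar. By Lemma~\ref{lem-hor}(1),
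no non-zero first integral of $X$ has a zero or a pole along~$C$.

Write $\omega=u^{a-a'}p\,\omega'+u^{a-a''}q\,\omega''$. By \eqref{eq-sys}, the logarithmic
derivatives along $X$ of these two coefficients are $a-a'$ and $a-a''$ times one fixed function. Let
$\ell$ be the greatest common divisor of the differences of elements of~$I$. Let $z$ be a Laurent
monomial in the non-zero coefficients of the~$\omega_a$ in which $u$ has total exponent~$\ell$. Then
$z/u^\ell\in K$ is invertible along~$C$, so $X(z)\neq0$. Put $t_a:=(a-a')/\ell$, $t'':=t_{a''}$,
and
\[
\Theta_t(\psi):=z^t\big(P\,\omega'+Q\,z^{-t''}\omega''\big)\qquad\text{for }t\in\bz,\ \psi=(P,Q).
\]
Every holomorphic form of weight $a\in I$ equals $\Theta_{t_a}(\psi)$, where $\psi$ has entries in
the field $k_0\subset K$ of first integrals of~$X$. The system becomes $\nabla_{t_a}\psi=0$, where
\[
\nabla_t:=d-B(t-J'),\qquad J':=\diag(0,t''),
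\]
for a matrix $B$ of $1$-forms. Let $\psi_1=(1,0)$ and $\psi_2=(0,1)$, with $t_1=0$ and $t_2=t''$.
Choose two more forms $\omega_a$, $a\in I_0$, with data $(\psi_3,t_3)$ and $(\psi_4,t_4)$, such
that $(t_3-J')\psi_3$ and $(t_4-J')\psi_4$ are independent. They determine $B$, which is thus
defined over~$k_0$.

The difference $d\Theta_t(\psi)-\Theta_t(\nabla_t\psi)$, where products of forms are exterior, is
$z^t$ times a linear function of $(\psi,t\psi)$. It vanishes on the four independent vectors
$(\psi_i,t_i\psi_i)$. Hence
\begin{equation}\label{eq-closed}
d\Theta_t(\psi)=\Theta_t(\nabla_t\psi)\qquad\text{for all } t\text{ and }\psi.
\end{equation}
If $B$ were a scalar form, comparing two values of $t$ would give $d\log z=-B$, and so $X(z)=0$.
Thus $B$ is not scalar. In particular $k_0\neq\bc$, and $k_0=\bc(c)$ by L\"uroth's theorem. After
blowing up $Y$, let $\Lambda_c$ be the generic fiber of $c:Y\to\bp^1$.

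\emph{Step 2: unitarity.} Let $T:=\lfloor\Delta^3/3\ell\rfloor$ and $\theta:=2\Delta/\ell$. Then
$|t_i|\le\theta$ for $i\le4$, and $T/\theta^2\to\infty$. Let $|t|\le T$. There are two weights in
$I$ with $t_a\le-T$ and two with $t_a\geq T$, and each pair gives a basis of $k_0^2$. Use the first
pair where $z$ is finite and the second where $1/z$ is finite. It follows that $\Theta_t(\psi)$ is
holomorphic near $\Lambda_c$, for every $\psi$ depending holomorphically on~$c$.

If $\psi\neq0$ in $k_0^2$, the restriction of $\Theta_t(\psi)$ to $\Lambda_c$ is not zero. Otherwise
$\Theta_t(\psi)=h\,dc$, where $h\neq0$ and one of $hz^{\pm1}$ are both holomorphic on~$\Lambda_c$;
then $z$ would be locally constant there. By~\eqref{eq-closed}, $\Theta_t$ therefore embeds
$\nabla_t$ in the Gauss--Manin connection, with image of type $(1,0)$. So $\nabla_t$ has regular
singularities~\cite{del}, and it preserves the positive definite metric
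\[
\|\psi\|_t^2:=i\int_{\Lambda_c}\Theta_t(\psi)\wedge\overline{\Theta_t(\psi)} .
\]
By the Cauchy--Schwarz inequality, $\log\|\psi\|_t$ is convex in~$t$.

\emph{Step 3: valuations.} Fix a point of $\bp^1$, with local coordinate~$c$. For a meromorphic
germ $\psi$ put $\nu_t(\psi):=\lim\log\|\psi\|_t/\log|c|$; this is concave in~$t$. As $\nabla_t$ is
unitary and regular singular, there is an orthogonal basis of germs $\epsilon_1,\epsilon_2$ with
$\nabla_t\epsilon_i=\nu_t(\epsilon_i)\epsilon_i\,dc/c$. This basis is \emph{adapted} to $\nu_t$,
meaning that $\nu_t(\sum x_i\epsilon_i)=\min(\ord x_i+\nu_t(\epsilon_i))$. It follows that
\begin{equation}\label{eq-stable}
\nu_t\big(\nabla_{t,c\partial_c}\psi-\nu_t(\psi)\psi\big)>\nu_t(\psi).
\end{equation}
The induced valuation $\nu_t^{\det}(s)$ of a section $s$ of the determinant is the residue of
$\nabla_ts/s$. So it is affine in~$t$, and for rational $s$ its sum over $\bp^1$ is zero.

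Two such valuations have a common adapted basis~\cite{gi}. Let $\epsilon_1,\epsilon_2$ now be adapted
to $\nu_{-T}$ and $\nu_T$. The concave function $\nu_t(\epsilon_1)+\nu_t(\epsilon_2)$ is bounded
above by the affine function $\nu_t^{\det}(\epsilon_1\wedge\epsilon_2)$, with equality at $\pm T$.
Hence equality holds throughout. So the basis is adapted to every $\nu_t$, and
$\nu_t(\epsilon_i)=\nu_0(\epsilon_i)+n_it$. We use this formula to define $\nu_t$ for real~$t$. Put
$n:=|n_1-n_2|$ and $\bar n:=(n_1+n_2)/2$. Let $\Sigma$ be the sum of the numbers $n$ over all the
points of~$\bp^1$.

\emph{Step 4: the singular points.} Write $\psi_i=(P_i,Q_i)$, and let $\delta_{ij}$ be the value of
$\nu_t^{\det}(\psi_i\wedge\psi_j)$ at $t=(t_i+t_j)/2$. As $\psi_i$ is flat,
$\nu_{t_i}(\psi_i)=0$. Hence $\nu_t(\psi_i)\geq(t-t_i)\bar n-|t-t_i|n/2$, and
$\delta_{ij}\geq-\theta n$. The sum of $\delta_{ij}$ over $\bp^1$ is zero, so the sum of
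$|\delta_{ij}|$ is at most $2\theta\Sigma$. For $i=3,4$,
\[
\ord P_i=\delta_{i2}-\delta_{12}-t_i\bar n,\qquad
\ord Q_i=\delta_{1i}-\delta_{12}-(t_i-t_2)\bar n .
\]
Therefore the following functions, in which $\bar n$ cancels, have degree $O(\theta^2\Sigma)$:
\[
h_0=\frac{P_4Q_3}{P_3Q_4},\qquad h_1=\frac{Q_3^{t_3}}{P_3^{t_3-t_2}},\qquad
h_2=\frac{P_4^{t_3}}{P_3^{t_4}},\qquad h_3=\frac{Q_4^{t_3}}{P_3^{t_4-t_2}} .
\]
In the basis $(P_3,0),(0,Q_3)$, the flatness of $\psi_3$ and $\psi_4$ says that
$B_1:=B-t_3^{-1}d\log P_3$ satisfies
\[
B_1\begin{pmatrix}t_3&t_4h_0\\ t_3-t_2&t_4-t_2\end{pmatrix}
=\frac1{t_3}\begin{pmatrix}0&h_0\,d\log h_2\\ d\log h_1&d\log h_3\end{pmatrix}.
\]
In the same basis, $\nabla_t=d+\diag(0,t_3^{-1}d\log h_1)-B_1(t-J')$ up to a scalar form. Since $B$
is not scalar, $\Sigma>0$. Moreover, outside a set $S$ of $O(\theta^2\Sigma)$ points all the
$\nabla_t$ are holomorphic up to scalars, and $n=0$ there.

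\emph{Step 5: diagonalization.} Consider the endomorphism-valued cubic differential
\[
E:=\big[B(\partial_c),\,\nabla_{0,\partial_c}(B(\partial_c))\big]\,dc^3,
\]
which does not depend on the coordinate. It is holomorphic outside~$S$. At a point of $S$, write
$\nabla_{t,c\partial_c}=c\partial_c+A_0+tA_1$ in the basis $\epsilon_1,\epsilon_2$.
By~\eqref{eq-stable}, the diagonal entries of $A_0$ and $A_1$ are holomorphic, those of $A_1$ take
the values $n_1,n_2$, and
\[
\ord(A_0+tA_1)_{ij}+\nu_0(\epsilon_i)-\nu_0(\epsilon_j)\geq t(n_j-n_i).
\]
Take $t=T,T-1$ or $t=-T,1-T$. We see that the off-diagonal parts of $A_0$ and $A_1$ raise $\nu_0$ by
at least $(T-1)n$. Diagonal matrices commute, so $E/dc^3$ raises $\nu_0$ by at least $(T-1)n-3$.

Suppose that $E\neq0$. For an affine coordinate $c$, the function $\log\|E/dc^3\|_0$ is subharmonic
outside a finite set, because the metric is flat. So the sum of its orders of vanishing on $\bp^1$
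is at most zero. This gives $(T-1)\Sigma\le3\,\#S=O(\theta^2\Sigma)$, which is false. Hence $E=0$.

At a point with $n>0$ the eigenvalues of $A_1$ tend to $n_1\neq n_2$. So $B$ has two distinct
eigenlines, and $E=0$ means that $\nabla_0$ preserves them. Then so does $\nabla_t=\nabla_0-tB$. The
eigenlines are defined over an extension $k'$ of $k_0$ of degree at most~$2$. The field $K':=Kk'$ is
unramified over~$C$, because $c$ is not constant on~$C$. Decompose each $\psi$ along the eigenlines
and apply~$\Theta_t$. The resulting forms are closed by~\eqref{eq-closed}. Finally,
$u^{-a'}\omega'$ and $u^{-a''}\omega''$ are a basis of the logarithmic forms along~$C$, so the
condition on residues follows from~\eqref{eq-res}.
\end{proof}

\section{Systems of rank three}\label{sec-three}

In this section $\crr_0\neq0$. Define a linear map $g$ from $1$-forms to vector fields by
$g\alpha''=v'$ and $g\alpha'=-v''$. The relation $\alpha'(v')+\alpha''(v'')=0$ says that $g$ is a
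symmetric bilinear form on~$\ce$. By Lemma~\ref{lem-hor}(3), its three entries satisfy no
non-trivial linear relation with small coefficients in~$K$. Moreover $\det g=\delta f$, with
$\delta\neq0$ small. (Symmetric tensors whose values are tangent to their discriminant also appear in
the theory of orthogonal polynomials~\cite{boz}.)

Put $\Xi(\psi):=f^{-1}\iota_{g\psi}\Omega$. Since $\crr$ projects onto $K^2$, the functions $m',m''$
are small combinations of the entries of~$g$, and then so are $\dv v'$ and $\dv v''$. Hence there
are a small linear map $B:\ce\to S^2\ce$ and a small operator $\cd_0:\ce\to S^2\ce$, with
$\cd_0(h\psi)=dh\cdot\psi+h\cd_0\psi$, such that
\begin{equation}\label{eq-kill}
(g\psi)(f)=f\,\langle B\psi,g\rangle,\qquad
d\big(f^\kappa\Xi(\psi)\big)=f^{\kappa-1}\langle\cd_\kappa\psi,g\rangle\,\Omega,
\end{equation}
where $\cd_\kappa:=\cd_0+\kappa B$. A holomorphic form of weight $a\in I$ is
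$f^{\kappa_a}\Xi(\psi)$, where $\psi=p\alpha''-q\alpha'$ is small. As it is closed,
\begin{equation}\label{eq-kill2}
\cd_{\kappa_a}\psi=0 .
\end{equation}
For a vector $s$, define the vector $B(s)$ by $\psi(B(s))=(B\psi)(s,s)$. Let $b(s):=\Omega(s,B(s))$;
this is a small cubic differential. Let $D$ be a curve of degree $O(e)$ containing $L$, the poles of
$g$, $B$ and $\cd_0$, and the zeros and poles of~$\delta$.

\begin{lem}\label{lem-geod}
There is a rational vector field $V\neq0$ on $C$ such that
\begin{equation}\label{eq-geod}
d(\psi(V))=(\cd_0\psi)(V,\cdot)\quad\text{on }C
\end{equation}
for every $\psi$ regular along $C$, and $\psi(V)$ is the residue of $\Xi(\psi)$. Outside $D$, the
curve $C$ is smooth and $b$ does not vanish on its tangent line. In particular $b\neq0$, and
Lemma~{\rm\ref{lem-slope}} applies.
\end{lem}

\begin{proof}
At a generic point of $C$ take coordinates $(f,w)$, with $\Omega=j\,df\wedge dw$. As $g\psi$ is
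tangent to~$C$, we have $g(df,df)=fA$ with $A$ regular, and $g(df,dw)=0$ on~$C$. Put
$H=g(dw,dw)$, so that $\delta=j^2AH$ on~$C$. The residue of $\Xi(\psi)$ is $\psi(V)$, for
$V=-jH\partial_w$. Taking residues in \eqref{eq-kill}, with $\kappa=0$, gives~\eqref{eq-geod}. With
$\lambda=1/(j^2H)$, the first formula in \eqref{eq-kill} gives $df(B(V))=A/\lambda$. So on $C$
\[
g=\lambda\,V\otimes V,\qquad df=\lambda\,\iota_V\Omega,\qquad\lambda\,b(V)=\delta .
\]
Consider a branch of $C$ at a point outside~$D$. For $\psi=dx,dy$, formula~\eqref{eq-geod} is a
linear system with holomorphic coefficients for the components of~$V$. So $V$ is finite and non-zero
there, as a vector of the plane. Then $\lambda$ and $b(V)$ are finite, and their product is not
zero. Hence $b(V)\neq0$ and $df\neq0$.
\end{proof}

Formula \eqref{eq-geod} says that $C$ is a geodesic of a connection. We now show that the curves
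defined by $b=0$ are geodesics too.

\begin{lem}\label{lem-root}
Let $\eta$ be a linear factor of $b$, with small algebraic coefficients. Then
$\cd_\kappa\eta=(\alpha+\kappa\zeta)\cdot\eta$ for some small $1$-forms $\alpha$ and $\zeta$.
\end{lem}

\begin{proof}
By the definition of $b$, the form $\eta$ divides $B\eta$. We must show that it divides $\cd_0\eta$.
Choose generic affine coordinates and normalize $\eta=dy-\tau_1dx$. On a curve $C'$ over $C$ put
$\tau=dy/dx-\tau_1$ and $s=\partial_x+(\tau_1+\tau)\partial_y$. By~\eqref{eq-geod},
\[
\frac{d\tau}{dx}=(\cd_0\eta)(s,s)-\tau\,(\cd_0dx)(s,s)=c_0+c_1\tau+c_2\tau^2+c_3\tau^3 ,
\]
where the $c_j$ are small, and $c_0$ is the value of $\cd_0\eta$ on the kernel of~$\eta$.

Suppose that $c_0\neq0$. The zeros of $\tau$ lie over~$D$, by Lemma~\ref{lem-geod}. At such a zero,
$d\log\tau/dx$ has a pole of order $1+\ord dx$. As $x$ is generic, this is at most the order of a
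local equation of~$D$. Divide the displayed equation by $c_0\tau$ and add the pole orders over the
zeros of~$\tau$. We get $\deg\tau=O(ed)$, against Lemma~\ref{lem-slope}.
\end{proof}

\begin{lem}\label{lem-simple}
The cubic form $b$ has no multiple factor.
\end{lem}

\begin{proof}
Otherwise there is a small basis $\eta_1,\eta_2$ of $\ce$ in which $b$ is proportional to
$\eta_1^2\eta_2$ or to~$\eta_1^3$. Let $X_1,X_2$ be the dual basis, and put
\[
g_0=g(\eta_1,\eta_1),\quad g_1=g(\eta_1,\eta_2),\quad g_2=g(\eta_2,\eta_2),\quad F=g_0g_2-g_1^2 .
\]
Then $F/f$ is small. We write $\langle\ \rangle$ for the set of linear combinations with small
coefficients, and $\cl=\langle g_0,g_1,g_2\rangle$.

\emph{Step 1: $\cl$ is stable under $X_1$ and $X_2$.} Call a function \emph{medium} if it is a
polynomial of degree at most $d/2+O(e)$ divided by one of degree $O(e)$. The $g_i$ and their
derivatives are medium. We use the following fact.
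\begin{itemize}
\item[$(*)$] If $h,h'$ are medium and $g_0h+g_1h'=0$, then $(h,h')$ is a small multiple of
$(g_1,-g_0)$. The same holds with $g_2$ in place of~$g_0$.
\end{itemize}
Indeed, after clearing denominators and homogenizing, all these functions become forms of one
degree $d/2+O(e)$. The greatest common divisor of $g_0$ and $g_1$ divides $F$ and is prime to~$f$,
so it has degree~$O(e)$.

Formula \eqref{eq-kill} for $\kappa=1$ and Lemma~\ref{lem-root} give
\begin{equation}\label{eq-div}
X_1g_0+X_2g_1\in\langle g_0,g_1\rangle,\qquad X_1g_1+X_2g_2\in\cl ,
\end{equation}
and the second sum lies in $\langle g_1,g_2\rangle$ if $\eta_2$ divides~$b$. Write
$B\eta_1=\zeta\cdot\eta_1$. Then $B\eta_2-\zeta\cdot\eta_2$ is proportional to $b/\eta_1$. Put
$g_*=g_1$ for a double factor and $g_*=g_0$ for a triple one. By~\eqref{eq-kill}, the form
$d\log f-\zeta$ vanishes on $g\eta_1$, and its value on $g\eta_2$ is a small multiple of~$g_*$. So
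\begin{equation}\label{eq-df}
df=f\zeta+h\,g_*(g_0\eta_2-g_1\eta_1),\qquad h\neq0\text{ small}.
\end{equation}
Taking the exterior derivative and using \eqref{eq-div}, we obtain
\begin{equation}\label{eq-ddf}
g_0X_1g_*+g_1X_2g_*=g_*l+cF,\qquad l\in\langle g_0,g_1\rangle,\quad c\text{ small}.
\end{equation}
Also, by \eqref{eq-df},
\begin{equation}\label{eq-dF}
g_0X_ig_2+g_2X_ig_0-2g_1X_ig_1=X_iF\in\langle g_0g_2,\,g_1^2,\,g_0g_*,\,g_1g_*\rangle .
\end{equation}

Let $g_*=g_1$. From \eqref{eq-ddf} and $(*)$ we get $X_1g_1\in\langle g_1,g_2\rangle$ and
$X_2g_1\in\langle g_0,g_1\rangle$. By \eqref{eq-div}, $X_1g_0\in\langle g_0,g_1\rangle$ and
$X_2g_2\in\langle g_1,g_2\rangle$. Now \eqref{eq-dF} shows that $g_0X_1g_2\in g_0\cl+g_1\cl$ and
$g_2X_2g_0\in g_1\cl+g_2\cl$. By~$(*)$, $X_1g_2$ and $X_2g_0$ are in~$\cl$.

Let $g_*=g_0$. From \eqref{eq-ddf} and $(*)$ we get $X_2g_0+cg_1\in\langle g_0\rangle$ and
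$X_1g_0-cg_2\in\langle g_0,g_1\rangle$. By \eqref{eq-div}, $X_2g_1+cg_2\in\langle g_0,g_1\rangle$.
For $i=2$, formula \eqref{eq-dF} becomes
\[
g_0(X_2g_2+l')+g_1(cg_2+c'g_1)=0,\qquad l'\in\cl,\quad c'\text{ small}.
\]
By $(*)$ and the independence of the $g_i$, we have $c=0$ and $X_2g_2\in\cl$. Then $X_1g_1\in\cl$
by~\eqref{eq-div}, and $X_1g_2\in\cl$ as in the first case.

\emph{Step 2: a contradiction with holomorphy.} Let $\tau=\eta_1(V)/\eta_2(V)$, so that
$(g_0,g_1,g_2)=g_2\,(\tau^2,\tau,1)$ on~$C$. Choose a form $H\neq0$ of degree $O(e)$ which vanishes
on~$D$, vanishes to order at least $e$ on~$L$, and clears the denominators, in the three standard
charts, of the boundedly many small coefficients used below. Let $\gamma(s)$ be a branch of~$C$ on
which $\tau$ vanishes to order $k>0$, and let $\sigma=\ord H(\gamma)$. The center of $\gamma$ is
on~$D$, so $\sigma$ is at least the multiplicity of~$\gamma$. We claim that $k=O(\sigma)$. Adding
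over the branches, this gives $\deg\tau=O(ed)$, which contradicts Lemma~\ref{lem-slope}.

We may assume that $k>\sigma$. In a chart containing the center, take a generic constant vector
field~$\partial$ and the family of arcs $\gamma_\lambda(s)=\gamma(s)+\lambda s^k\partial$. Orders are
taken in~$s$, for generic~$\lambda$. Put $r=\ord g_2(\gamma)$. By Step~1, $\partial^jg_i$ is a
combination of $g_0,g_1,g_2$ with denominator~$H^j$. So $\ord g_2(\gamma_\lambda)=r$ by Taylor's
formula. Likewise $\partial^jf$ is a quadratic form in the~$g_i$ with denominator $H^{j+1}$.
By~\eqref{eq-df}, modulo small multiples of~$f$, this form lies in the ideal $(g_0,g_1)^2$ for $j=1$
and in $(g_0,g_1)$ for $j=2$. As $f(\gamma)=0$, Taylor's formula gives
\[
\ord f(\gamma_\lambda)\geq2r+3k-O(\sigma).
\]
Pull back by $(s,\lambda)\mapsto\gamma_\lambda(s)$ the $2$-form
$f^{1/2}\Xi(\eta_2)\wedge\eta_2=\pm f^{-1/2}g_2\,\Omega$. The pull-back of $\Omega$ has order at
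most $k+\sigma$, so the result has order at most $-k/2+O(\sigma)$.

On the other hand, $f^{1/2}\Xi(\eta_2)$ is a small combination of $f^{1/2-\kappa'}\omega'$ and
$f^{1/2-\kappa''}\omega''$. Both exponents lie between $0$ and $e/d$, so these powers of $f$ have
order at least~$-\sigma$. The forms $\omega',\omega''$ are holomorphic on the projective
surface~$Y$, so their pull-backs are holomorphic in $s^{1/N}$ and~$\lambda$. Thus the order is at
least $-O(\sigma)$, and the claim follows.
\end{proof}

Let $K'$ be the splitting field of $b$. It is unramified over $C$, since the discriminant of $b$ is
small and non-zero. Choose small linear factors of $b$ with $\eta_1+\eta_2+\eta_3=0$.

\begin{prop}\label{prop-three}
The three foliations $\Xi(\eta_i)=0$ form a splitting.
\end{prop}

\begin{proof}
Let $(i,j,k)$ run over the cyclic permutations of $(1,2,3)$, and put $\Omega_1=\eta_i\wedge\eta_j$.
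For $1$-forms $\theta_i$, the equation $\sum\theta_i\cdot\eta_i=0$ means that
$\theta_i-\theta_j=n\eta_k$ for a single function~$n$.

Write $\cd_\kappa\eta_i=\alpha_i\cdot\eta_i$, with $\alpha_i=\alpha_i^0+\kappa\zeta_i$. Then
$\alpha_i-\alpha_j=w\eta_k$, where $w=w_0+\kappa w_1$. Here $w_1\neq0$, since otherwise $B(s)$ would
be proportional to~$s$ and $b=0$. We discard the weight, if any, with $w(\kappa_a)=0$.

Let $\kappa=\kappa_a$ and let $\psi=\sum\phi_i\eta_i$ be a small solution of~\eqref{eq-kill2}. The
forms $\theta_i=d\phi_i+\phi_i\alpha_i$ satisfy $\sum\theta_i\cdot\eta_i=0$. Adding a function $h$
to all the $\phi_i$ changes $n$ into $n+hw$. So there is a unique choice of the $\phi_i$, and it is
small, for which
\[
d\phi_i+\phi_i\alpha_i=\chi\qquad(i=1,2,3)
\]
with a single form~$\chi$. It suffices to prove that $\chi=0$ outside $O(1)$ weights, independent
of~$\psi$. Indeed, the forms $f^\kappa\phi_i\Xi(\eta_i)$ are then closed. They are permuted by the
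Galois group, by uniqueness, and the residue of $\Xi(\eta_i)$ is $\eta_i(V)\neq0$.

Write $d\alpha_i=\rho_i\Omega_1$. Differentiating, we get
\begin{equation}\label{eq-chi}
d\chi+\alpha_i\wedge\chi=\rho_i\phi_i\,\Omega_1 .
\end{equation}
The differences of these equations give $\chi=\sum x_i\eta_i$, with $x_i=\rho_i\phi_i/w$. From now
on we keep only the indices for which $\rho_i$ is a non-zero polynomial in~$\kappa$; for the others
$x_i=0$. We have
\begin{equation}\label{eq-x}
dx_i=-\alpha_ix_i+x_i\,d\log\frac{\rho_i}w+\frac{\rho_i}w\chi
=-\kappa\zeta_ix_i+\sum_l\gamma_{il}x_l ,
\end{equation}
where the $\gamma_{il}$ are rational functions of $\kappa$, of degree $O(1)$, finite at
$\kappa=\infty$. Substitute this in~\eqref{eq-chi} for $i=1$, and note that
$\sum x_l(\alpha_1-\alpha_l)\wedge\eta_l=-w(x_2+x_3)\Omega_1$. After dividing by $w$ we find
\[
\sum(1+\epsilon_i)x_i=0,
\]
where the $\epsilon_i$ are rational in $\kappa$ and vanish at infinity. Take a vector field $X$ for
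which the $\zeta_i(X)$ are distinct. Apply $-\kappa^{-1}X$ twice to the last equation,
using~\eqref{eq-x}. We obtain a linear system for the~$x_i$, whose matrix at $\kappa=\infty$ is the
Vandermonde matrix of the~$\zeta_i(X)$. So one of its maximal minors is a non-zero rational function
of~$\kappa$ of degree~$O(1)$. Outside $O(1)$ values of $\kappa$, all the $x_i$ vanish.
\end{proof}

\begin{lem}\label{lem-abel}
Suppose that the Galois group permutes the three foliations transitively. Let $0\neq h\in K'(u)$
have weight $0\le a_0<N$. If the three forms $h\,\Xi(\eta_i)$ are holomorphic on a smooth
projective model of $K'(u)$, then $|\kappa_{a_0}-\frac12|<\frac16$.
\end{lem}

\begin{proof}
Fix a curve $C'$ over $C$, and put $V_i=\eta_i(V)$. Write $h=f^\kappa h_0$, with $h_0\in K'$
invertible along~$C'$. Then $\kappa\equiv\kappa_{a_0}$ modulo~$\bz$, and $\kappa>0$ by holomorphy.
Write $\Xi(\eta_i)$ as a function times $df/f+\gamma_i$, with $\gamma_i$ regular along~$C'$. Take a
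form $\omega_a=f^{\kappa_a}\sum\phi_i\Xi(\eta_i)$ with closed summands. By transitivity all the
$\phi_i$ are non-zero. Formula \eqref{eq-res} gives, on~$C'$,
\[
\kappa\gamma_i=d\log(h_0V_i),\qquad\kappa_a\gamma_i=d\log(\phi_iV_i).
\]
Hence $(\kappa_a/\kappa-1)\,d\log(V_1/V_2)=d\log(\phi_1/\phi_2)$. The degree of $V_1/V_2$ is at
least $\Delta ed/2$, and that of $\phi_1/\phi_2$ is $O(ed)$. So $\kappa_a/\kappa=1+O(1/\Delta)$,
while $\kappa_a\to\frac12$.
\end{proof}

\section{Characters of large order}\label{sec-main}

We can now show that, for large orders, the traces described in~\S\ref{sec-ex} are the only
substitute for a pencil.

\begin{thm}\label{thm-main}
For every $0<\varepsilon<1$ there is an $N_0$ with the following property. Let $C\subset\bp^2$ be an
irreducible curve of degree~$d$, let $L\neq C$ be any line, and let
$G=\pi_1(\bp^2\setminus(C\cup L))$. Let $\xi\in\cv_1(G)$ be a character of order $N\geq N_0$ which is
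not of pencil type; the last condition is automatic if $G$ has no geometric surjection onto an
infinite orbifold group. Suppose that $\mu(C)\le(1-N^{\varepsilon-1})d^2$. Then:
\begin{enumerate}
\item $N=2n$ with $n$ odd, and $\xi\notin\cv_2(G)$.
\item There is an extension $K_1$ of $\bc(x,y)$ of degree $2$ or $3$, unramified over~$C$, in which
$f=P^2-Q^n$ with $Q^n/f$ non-constant.
\item The traces of all the forms \eqref{eq-forms} are non-zero. In particular, $\cv_1(G)$ contains
every root of $(t^n+1)/(t+1)$, and $H^1(U;\bc_\xi)$ is spanned by one of these traces or by its
conjugate.
\end{enumerate}
Conversely, for every odd $n\geq5$ there is an irreducible curve with $\mu(C)<\frac34d^2$ for which
$\cv_1(G)$ has a point of order $2n$ that is not of pencil type.
\end{thm}

\begin{cor}\label{cor-main}
Fix $0<\varepsilon<1$ and let $N$ be large. Consider the pairs $(C,L)$ in which $C$ is irreducible
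and has no point of multiplicity greater than $N^{1-\varepsilon}$.
\begin{enumerate}
\item For some such pair $\cv_1(G)$ has a point of order $N$ which is not of pencil type if and only
if $N\equiv2\pmod4$.
\item One can require in addition that $\cv_1(G)$ consist of $1$ and the primitive $N$-th roots of
unity if and only if $N$ is twice a prime. In that case $\cv_2(G)=\emptyset$.
\end{enumerate}
\end{cor}

\begin{proof}
Let $m$ be the largest multiplicity of $C$. If $d\geq4$ and $C$ is not a rational curve with a
single, unibranch, singular point, then $\mu(C)\le\frac{2m}{2m+1}d^2$. This is Sakai's inequality,
combined with a theorem of Wakabayashi; see~\cite[Theorem~1 and Remark~b)]{oz}. For rational
cuspidal curves $d<3m$, by a theorem of Matsuoka and Sakai, see~\cite[\S2]{oz}. So in the remaining
cases $d\le3m$, and the same inequality follows from $\mu(C)\le(d-1)(d-2)$. Now apply
Theorem~\ref{thm-main} with~$\varepsilon/2$, and Proposition~\ref{prop-ex}.
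\end{proof}

\begin{proof}[Proof of Theorem~{\rm\ref{thm-main}}]
The converse is Proposition~\ref{prop-ex}. For the direct statement, we are in the situation of
Convention~\ref{cvn}. By Propositions~\ref{prop-two} and~\ref{prop-three} there is a splitting. Call
$a\in I$ \emph{good} if it is not one of its exceptions.

\emph{Step 1: a curve.} Choose one index $i$ in each Galois orbit, and let $K_i$ be the field of
definition of~$\cf_i$. If non-zero forms $\omega^{(i)}$ occur for at most one good weight, we declare
that weight not good and ignore the orbit. Otherwise $\cf_i$ has a non-constant first integral. Its
first integrals in $K_i(u)$ then form the function field of a smooth projective curve $\Gamma_{(i)}$,
on which $\bz/N$ acts. Each $\omega^{(i)}$, being closed, comes from a rational form on
$\Gamma_{(i)}$.

So every holomorphic form $\omega$ of good weight is a sum of traces of rational forms on these
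curves. On suitable Zariski open sets, pull-back and trace are morphisms of mixed Hodge structures,
and such morphisms are strict~\cite{hodge2}. Hence $\omega$ is also a sum of traces of
\emph{holomorphic} forms of the same weight. By Lemma~\ref{lem-pencil}, the orbits with one element
contribute zero to this sum. Therefore one of the orbits we kept has two or three elements, and it
is the only one. Call its index~$1$ and its curve~$\Gamma$. Then $[K_1:K]\in\{2,3\}$, and
\[
\Tr:H^{1,0}(\Gamma)\longrightarrow H^{1,0}(Y)
\]
is onto in every good weight. In particular $\Gamma$ has positive genus, and the action on it is
faithful.

\emph{Step 2: the trace is injective in every weight other than $N/2$.} If $[K_1:K]=2$, the two
conjugates of a non-zero form define different foliations, so their sum is not zero. Let
$[K_1:K]=3$. The kernel of the trace on $H^1(\Gamma;\bq)$ is an invariant Hodge substructure. If it
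contains a character of order $N'\neq2$, then by Galois and complex conjugation it contains a
non-zero holomorphic form of weight $\pm N/N'$. The three conjugates of this form have sum zero, so
they are $h\,\Xi(\eta_i)$ for a single function~$h$. This contradicts Lemma~\ref{lem-abel}. In
particular $\Gamma/(\bz/N)=\bp^1$, since $Y$ has no invariant holomorphic $1$-form.

\emph{Step 3: a fixed point.} Let $\tilde C$ be a curve over $C$ on a model of $K_1(u)$. It is
pointwise fixed by $\bz/N$, and $u$ is a local equation for it. We have $\omega_a^{(1)}\neq0$ for all
good $a$ but at most one, because the $\omega_a$ are pairwise non-proportional. Along $\tilde C$ such
a form is $u^a(r\,du/u+\beta_0)$, with $r$ invertible and $\beta_0$ regular. It restricts to zero
on~$\tilde C$, so $\tilde C$ is mapped to a fixed point $p_0\in\Gamma$. If $\tilde C$ has
multiplicity $k$ in the fiber, comparison of orders shows that $k$ divides all these~$a$. So
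$k\le N$, and one of these $a$ is prime to $kN$, by the count in~\S\ref{sec-rel}. Hence $k=1$, and
there is a local parameter of weight~$1$ at~$p_0$.

\emph{Step 4: the branch data.} The curve $\Gamma$ thus has an equation
$t^N=\prod_{j=0}^r(s-s_j)^{n_j}$, where $t$ has weight~$1$. The $n_j$ are non-zero modulo~$N$, their
sum is zero modulo~$N$, $n_0=1$, and $r\geq2$. By the Chevalley--Weil formula, the space of
holomorphic forms of weight $0<a<N$ has dimension
\[
h_a=\sum_{j=0}^r\{-an_j/N\}-1,
\]
where $\{\ \}$ is the fractional part. Let $q$ be the largest prime power dividing $N$; we may assume
that $q>10$. By Step~2 and Proposition~\ref{prop-zar}, $h_{N/q}+h_{N-N/q}=0$. This means that
exactly two of the $n_j$ are not divisible by~$q$, say $n_0$ and~$n_1$. The function
$S(a):=\sum_{j\geq2}\{-an_j/N\}$ therefore has period~$N/q$, and
\[
h_a\geq S(a)-\kappa_a .
\]

Suppose that $S(a)\geq2/3$ for some $a$. By periodicity we can choose $0.55<\kappa_a<0.65$. Then
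$h_a>0$, and $Y$ has a non-zero holomorphic form of weight~$a$. By Lemma~\ref{lem-deg} it is
proportional to both $\omega'$ and $\omega''$, which is impossible. So $S<2/3$ everywhere. It follows
that each $n_j$ with $j\geq2$ has order~$2$ modulo~$N$, and that there is only one of them. The
branch data are $(1,\,N/2-1,\,N/2)$, and $h_a>0$ for every odd $a<N/2$.

Write $N=2^kn$ with $n$ odd. If $k\geq2$, then $h_n>0$, and $\cv_1(G)$ has a point of order~$2^k$,
against Proposition~\ref{prop-zar}. So $N=2n$. The curve $\Gamma_n$ has the same branch data, since
$\sx^{(n-1)/2}/\sy$ is a local parameter of weight $1$ at infinity. Hence $\Gamma\cong\Gamma_n$
equivariantly. The functions $P=u^n\sy$ and $Q=u^2\sx$ are invariant, so they lie in~$K_1$, and they
satisfy~(2).

No form \eqref{eq-forms} has weight $N/2$, so their traces are non-zero by Step~2. For a good weight
the trace is also onto. By Proposition~\ref{prop-type}(2), $\dim H^1(U;\bc_\xi)=1$. This proves (1)
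and~(3).
\end{proof}

\section{Further questions}\label{sec-fur}

We expect Theorem~\ref{thm-main} to hold for all irreducible curves, but we have not proved this.
The assumption on $\mu(C)$ enters only through Lemma~\ref{lem-slope}, and it is not needed when
$\crr_0=0$. A sequence of counterexamples with $N\to\infty$ would have to be very degenerate: it
would satisfy $\mu(C)\geq(1-N^{-1+o(1)})d^2$, and each curve would have a point of multiplicity at
least $N^{1-o(1)}$.

We have not computed $N_0$. The method needs many units close to $N/2$, so it says nothing about
small orders. For curves with singular points of bounded multiplicity, Corollary~\ref{cor-main}
shows that only finitely many orders $N\not\equiv2\pmod 4$ can occur without a pencil. It remains to
list them.

\end{document}
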